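\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[unicode]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\rd}{{\mathbb R^d}}
\newcommand{\IP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bH}{\mathbb H}
\newcommand{\e}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\rmd}{\mathrm d}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\sH}{\mathscr H}
\newcommand{\hh}{\mathfrak h_\e^{\mathrm{st}}}
\newcommand{\HH}{\mathscr H^{\mathrm{st}}}
\newcommand{\cvlaw}{\stackrel{\mathrm{law}}{\longrightarrow}}

\begin{document}

\title[A short proof of the KPZ fluctuations in $d\geq3$]{A short proof of the space-time fluctuations of the KPZ equation in $d\geq 3$ about its stationary solution}
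\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small {\bf Abstract:}
Let $h_\e$ solve the Kardar-Parisi-Zhang equation in dimension $d\geq3$, with flat initial condition and with white noise mollified in space at scale $\e$. Let $\hh$ be the stationary solution driven by the same noise. Comets, Cosco and Mukherjee proved that, for small disorder, the finite dimensional distributions of $\e^{1-d/2}(h_\e-\hh)$ converge to those of the heat flow of a Gaussian free field. We give a short proof, which uses only second moments and works in the whole $L^2$-region. Up to a negligible error, $\exp\hh$ is the product of $\exp h_\e$ and the heat flow of its own initial value. The second factor is a stochastic integral with a stationary integrand, so the ergodic theorem makes it asymptotically Gaussian. With a known lower tail bound as an additional input, the argument also gives the spatially averaged fluctuations of $\hh$.}
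\end{quote}

\section{Introduction and background.}\label{sec:intro}

The Kardar-Parisi-Zhang (KPZ) equation \cite{KPZ86} models a randomly growing interface. In dimension $d\geq3$, which we assume throughout, it is studied through the regularized problem
\begin{equation}\label{eq:KPZ}
\partial_t h_\e=\tfrac12\Delta h_\e+\tfrac12|\nabla h_\e|^2-C_\e+\beta\e^{\frac{d-2}2}\xi_\e,\qquad h_\e(0,\cdot)=0 .
\end{equation}
Here $\xi$ is a space-time white noise on $\R\times\rd$ with law $\IP$, and $\xi_\e$ is its spatial convolution with $\e^{-d}\phi(\cdot/\e)$. The mollifier $\phi$ is a smooth radial probability density supported in $B(0,\frac12)$. We put $V=\phi\star\phi$ and $C_\e=\beta^2V(0)\e^{-2}/2$, and write $\rho(t,x)=(2\pi t)^{-d/2}\ee^{-|x|^2/2t}$.

Equation \eqref{eq:KPZ} is solved by a directed polymer. Let $E_x$ denote expectation over a Brownian motion $W$ started at $x$. For $t\in\R$ and $T\geq0$ set
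\[
\Phi_{t,T}(W)=\exp\bigg\{\beta\int_{t-T}^t\int_\rd\phi(W_{t-s}-y)\,\xi(\rmd s,\rmd y)-\frac{\beta^2TV(0)}2\bigg\},\qquad \sZ_T(t,x)=E_x[\Phi_{t,T}(W)].
\]
By the Feynman-Kac formula \cite{BC95,MSZ16}, $\sZ_T(t,x)$ is the value at $(t,x)$ of the It\^o solution of the stochastic heat equation started from the constant $1$ at time $t-T$. That is,
\begin{equation}\label{eq:mild}
\sZ_T(t,x)=1+\beta\int_{t-T}^t\int_\rd\bigg[\int_\rd\phi(y-z)\rho(t-r,x-z)\,\sZ_{T-t+r}(r,z)\dd z\bigg]\xi(\rmd r,\rmd y).
\end{equation}
As a function of $T$ it is a positive martingale of mean one, and its limit is almost surely positive when $\beta$ is below a critical value $\beta_c>0$ \cite{MSZ16}. For such $\beta$ let
\[
u(t,x)=\sZ_t(t,x),\qquad U(t,x)=\lim_{T\to\infty}\sZ_T(t,x).
\]
The variable $U(t,x)$ depends only on the noise before time $t$, and $U(t,x)=U(0,0)\circ\theta_{t,x}$, where $\theta$ is the space-time shift of the noise. We work with a predictable version of $U$. If $u$ and $U$ are built from the white noise $\e^{(d+2)/2}\xi(\e^2\cdot,\e\,\cdot)$, then the solution of \eqref{eq:KPZ} and the {\it stationary solution} are
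\begin{equation}\label{eq:h}
h_\e(t,x)=\log u(t/\e^2,x/\e),\qquad \hh(t,x)=\log U(t/\e^2,x/\e).
\end{equation}
All results below concern the joint law of these two fields, so we use \eqref{eq:h} with one noise for all $\e$.

Second moments are expressed through two independent Brownian motions $W,W'$ started at $x,y$, whose joint expectation we denote by $E_{x,y}$. A Gaussian integration gives
\begin{equation}\label{eq:L}
\E\big[\Phi_{t,T}(W)\Phi_{t,T}(W')\big]=\ee^{L_T},\qquad L_T=\beta^2\int_0^TV(W_s-W'_s)\dd s .
\end{equation}
Let $\beta_{L^2}=\sup\{\beta:E_{0,0}[\ee^{L_\infty}]<\infty\}$, which is positive by transience and Khas'minskii's lemma. In the {\it $L^2$-region} $\beta<\beta_{L^2}$ the martingale $\sZ_T$ converges in $L^2(\IP)$. Hence $\beta_{L^2}\leq\beta_c$, and
\begin{equation}\label{eq:UU}
\E[U(t,x)U(t,y)]=E_{x,y}\big[\ee^{L_\infty}\big].
\end{equation}

The convergence of $\sZ_T$ shows that $h_\e(t,x)-\hh(t,x)\to0$ in probability for $t>0$. The main theorem of Comets, Cosco and Mukherjee \cite{CCM24} identifies the size of this difference and its limit law as a space-time field. The purpose of this article is to give a short proof of that theorem.

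\section{Main results.}\label{sec:results}

Define
\begin{equation}\label{eq:gamma}
\gamma^2=\beta^2\int_\rd V(y)\,E_y\Big[\ee^{\beta^2\int_0^\infty V(W_{2s})\dd s}\Big]\dd y=\beta^2\int_\rd V(y)\,\E[U(0,0)U(0,y)]\dd y,
\end{equation}
where the second equality is \eqref{eq:UU}, and
\[
\sH_\e(t,x)=\e^{1-\frac d2}\big[h_\e(t,x)-\hh(t,x)\big],\qquad
\sH(t,x)=\gamma\int_0^\infty\!\!\int_\rd\rho(\sigma+t,x-z)\,\xi(\rmd\sigma,\rmd z).
\]

\begin{theorem}[Space-time fluctuations about the stationary solution]\label{th:main}
Let $d\geq3$ and $0<\beta<\beta_{L^2}$. As $\e\to0$, the finite dimensional distributions of $(\sH_\e(t,x))_{t>0,x\in\rd}$ converge to those of $(\sH(t,x))_{t>0,x\in\rd}$. The limit is the centered Gaussian field with
\begin{equation}\label{eq:cov}
\mathrm{Cov}\big(\sH(t,x),\sH(s,y)\big)=\gamma^2\int_0^\infty\rho(2\sigma+t+s,x-y)\dd\sigma .
\end{equation}
It solves $\partial_t\sH=\frac12\Delta\sH$, and its initial value $\sH(0,\cdot)$ is the Gaussian free field with covariance $\gamma^2\int_0^\infty\rho(2\sigma,x-y)\dd\sigma$. In particular,
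\[
\sH_\e(t,x)\cvlaw\mathcal N\Big(0,\ \frac{2\gamma^2}{(d-2)(4\pi)^{d/2}}\,t^{-\frac{d-2}2}\Big).
\]
\end{theorem}

The proof needs nothing about the model beyond the facts recalled in Section \ref{sec:intro}. If we add the lower tail bound of \cite{CCM20}, it also yields the two averaged limit theorems of \cite{CCM24}.

\begin{theorem}[Fluctuations of the stationary solution]\label{th:stat}
Let $d\geq3$, $0<\beta<\beta_{L^2}$, $t\geq0$ and $\varphi\in\mathcal C_c^\infty(\rd)$. As $\e\to0$,
\[
\e^{1-\frac d2}\int_\rd\varphi(x)\big[\hh(t,x)-\E\hh(t,x)\big]\dd x\cvlaw\int_\rd\varphi(x)\HH(t,x)\dd x .
\]
Here $\HH$ is the stationary solution of $\partial_t\HH=\frac12\Delta\HH+\gamma\xi'$ with $\HH(0,\cdot)=\sH(0,\cdot)$, and $\xi'$ is an independent white noise.
\end{theorem}

\begin{theorem}[Averaged fluctuations about the stationary solution]\label{th:avg}
Let $d\geq3$, $0<\beta<\beta_{L^2}$, $t>0$ and $\varphi\in\mathcal C_c^\infty(\rd)$. As $\e\to0$,
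\[
\int_\rd\varphi(x)\sH_\e(t,x)\dd x\cvlaw\int_\rd\varphi(x)\sH(t,x)\dd x .
\]
\end{theorem}

We claim no novelty for these statements. For small $\beta$ they are Theorems 2.1--2.3 of \cite{CCM24}.\footnote{We use the numbering of the version dated April 2021. Two constants are misprinted there. The closed form of the free field covariance lacks the factor $1/4$ of Remark \ref{rem:H}, and the squared noise strength in Theorem 2.2 lacks the factor $\beta^2$, which stationarity forces.} The one-point case of Theorem \ref{th:main} for lattice polymers is due to Comets and Liu \cite{CL17} at high temperature, and to Cosco and Nakajima \cite{CN21} in the whole $L^2$-region. Wang \cite{W24} extended the space-time result of \cite{CCM24} to the whole $L^2$-region, and Theorem \ref{th:stat} was proved in that region by Cosco, Nakajima and Nakashima \cite{CNN22}. For the related Edwards-Wilkinson limits with deterministic initial data see \cite{MU18,GRZ18,DGRZ20,CNN22,LZ22}.

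\begin{rem}[The limit field]\label{rem:H}
The assertions about $\sH$ alone are direct computations. The Chapman-Kolmogorov identity gives \eqref{eq:cov}, and the case $(s,y)=(t,x)$ is the stated variance. The same identity gives $\sH(t,\cdot)=\rho(t,\cdot)\star\sH(0,\cdot)$, where $\sH(0,\cdot)$ is understood as a random distribution. Its covariance is $\gamma^2$ times the Green function of $-\Delta$,
\[
\int_0^\infty\rho(2\sigma,x-y)\dd\sigma=\frac{\Gamma(\frac d2-1)}{4\pi^{d/2}|x-y|^{d-2}} .
\]
Thus only the convergence in Theorem \ref{th:main} remains to be proved.
\end{rem}

\subsection{On the method of proof.}\label{sec:method}

The proofs in \cite{CL17,CCM24,CN21} apply a central limit theorem to the martingale $T\mapsto\sZ_T$, which reveals the noise backwards from the point of observation. Its bracket involves point-to-point partition functions, and most of the work goes into their asymptotics. In \cite{CCM24} this is a fourth moment computation with four interacting Brownian bridges. It is carried out successively for one point, several points and several times, and negative moments are used to handle the logarithm. In \cite{CN21,CNN22} the bracket is treated by the local limit theorem for polymers and a homogenization argument.

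We use a different martingale, which runs forwards in time from $-\infty$ to $0$. Let
\begin{equation}\label{eq:Y}
Y(t,x)=E_x[U(0,W_t)]-1,\qquad t\geq0,
\end{equation}
be the deterministic heat flow of $U(0,\cdot)-1$.

\smallskip
\noindent{\bf Step 1:} The variable $Y(t,x)$ is a stochastic integral of a heat kernel times the {\it stationary} field $U$. Its bracket is therefore an ergodic average of an integrable random variable, and $Y$ is asymptotically Gaussian. Several space-time points cost nothing extra, since a linear combination of such integrals has the same form.

\smallskip
\noindent{\bf Step 2:} A computation with two Brownian paths shows that
\begin{equation}\label{eq:idea}
U(t,x)=u(t,x)\big(1+Y(t,x)\big)+o\big(t^{-\frac{d-2}4}\big)\qquad\text{in }L^2(\IP).
\end{equation}
The factor $u$ cancels in $\log U-\log u$, which is thus $Y$ to leading order.

\smallskip
No fourth or negative moment, Brownian bridge or local limit theorem enters the proof of Theorem \ref{th:main}. Both steps have antecedents. The Gaussian limit of averages of $U$ is proved in \cite{CNN22} by the backward martingale. That the mild equation explains such limits is a familiar idea, see \cite{GRZ18,DGRZ20} and the footnote in \cite[Section 2.1]{CCM24}, and our ergodic average plays the role of the homogenization step of \cite{CN21}. Factorization formulas go back to Sinai \cite{S95}; for slowly varying deterministic initial data see \cite{CCM20,DGRZ21}. Closest to us, \eqref{eq:idea} itself appears for small $\beta$ in \cite[Section 6]{CCM24}. There it comes after the main theorem and serves to show that two limits are independent. Our observation is that \eqref{eq:idea} can be proved first, and that together with Step 1 it replaces the whole analysis of the backward bracket. We prove both steps in full.

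\medskip
\noindent{\it Organization of the article:} Section \ref{sec:fluct} carries out Step 1 and deduces Theorem \ref{th:main} from \eqref{eq:idea}, which is proved in Section \ref{sec:factor}. Section \ref{sec:avg} treats Theorems \ref{th:stat} and \ref{th:avg} and is not needed for Theorem \ref{th:main}. From now on $\beta<\beta_{L^2}$ is fixed, and $C$ denotes constants depending only on $d,\beta,\phi$.

\section{Fluctuations about the stationary solution.}\label{sec:fluct}

\subsection{The heat flow of the stationary field.}

Let $\bH=L^2((-\infty,0)\times\rd)$, with norm $\|\cdot\|$. For $F\in\bH$ define
\begin{equation}\label{eq:I}
I(F)=\beta\int_{-\infty}^0\int_\rd\bigg[\int_\rd\phi(y-z)F(r,z)U(r,z)\dd z\bigg]\xi(\rmd r,\rmd y).
\end{equation}
This is the terminal value of a continuous martingale with total bracket
\[
B(F)=\beta^2\int_\rd V(y)\iint F(r,z)F(r,z+y)\,U(r,z)U(r,z+y)\dd r\dd z\dd y .
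\]
By stationarity, \eqref{eq:gamma} and the Cauchy-Schwarz inequality in $\bH$, the integral is well defined and
\begin{equation}\label{eq:isom}
\E[I(F)^2]=\E[B(F)]\leq\gamma^2\|F\|^2 .
\end{equation}
We write $F^\e(r,z)=\e^{(d+2)/2}F(\e^2r,\e z)$, so that $\|F^\e\|=\|F\|$. For $t>0$ let $G_{t,x}(r,z)=\rho(t-r,x-z)$. Then
\begin{equation}\label{eq:GG}
\langle G_{t,x},G_{s,y}\rangle_\bH=\int_0^\infty\rho(2\sigma+t+s,x-y)\dd\sigma .
\end{equation}
Since $d\geq3$, the right side is finite and jointly continuous. Hence $(t,x)\mapsto G_{t,x}$ is a continuous map from $(0,\infty)\times\rd$ to $\bH$.

\begin{lemma}\label{lem:Y}
For all $t,\e>0$ and $x\in\rd$ we have $\e^{1-\frac d2}\,Y(t/\e^2,x/\e)=I(G_{t,x}^\e)$ almost surely.
\end{lemma}

\begin{proof}
Since $\e^{1-d/2}G_{t/\e^2,x/\e}=G^\e_{t,x}$, we may take $\e=1$. Write \eqref{eq:mild} for $\sZ_T(0,\cdot)$ and convolve it with $\rho(t,\cdot)$. By the stochastic Fubini theorem, $E_x[\sZ_T(0,W_t)]-1$ is the integral \eqref{eq:I} with $F=G_{t,x}$ and with $U(r,z)$ replaced by $\sZ_{T+r}(r,z)\mathbf 1_{r>-T}$. Convolution with $\phi$ is a contraction of $L^2(\rd)$, so the squared $L^2(\IP)$-distance from this integral to $I(G_{t,x})$ is at most
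\[
\beta^2\iint G_{t,x}(r,z)^2\;\E\Big[\big(U(r,z)-\sZ_{T+r}(r,z)\mathbf 1_{r>-T}\big)^2\Big]\dd r\dd z .
\]
As $T\to\infty$ this tends to $0$ by dominated convergence, while $E_x[\sZ_T(0,W_t)]-1\to Y(t,x)$ in $L^2(\IP)$.
\end{proof}

\begin{proposition}\label{prop:clt}
For every $F\in\bH$, $I(F^\e)\cvlaw\mathcal N(0,\gamma^2\|F\|^2)$ as $\e\to0$.
\end{proposition}

\begin{proof}
A change of variables gives
\[
B(F^\e)=\beta^2\int_\rd V(y)\iint F(r,z)F(r,z+\e y)\,\big[U(0,0)U(0,y)\big]\circ\theta_{r/\e^2,z/\e}\dd r\dd z\dd y .
\]
Replacing $F(r,z+\e y)$ by $F(r,z)$ causes an error whose $L^1(\IP)$-norm is at most
\[
\gamma^2\|F\|\sup_{|y|\leq\e}\|F(\cdot,\cdot+y)-F\|,
\]
and this tends to $0$. What remains is the left side of
\begin{equation}\label{eq:erg}
\iint F(r,z)^2\,A\circ\theta_{r/\e^2,z/\e}\dd r\dd z\ \longrightarrow\ \|F\|^2\,\E[A]\qquad\text{in }L^1(\IP),
\end{equation}
with $A=\beta^2\int V(y)U(0,0)U(0,y)\dd y$, for which $\E[A]=\gamma^2$.

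The convergence \eqref{eq:erg} is the mean ergodic theorem, and it holds for every integrable function $A$ of the noise. Indeed, suppose first that $A$ is bounded and depends on the noise in a bounded set. The shifts of $A$ attached to two distinct points $(r,z)$ and $(r',z')$ are then independent for small $\e$, so the variance of the left side tends to $0$ by dominated convergence. Such $A$ are dense in $L^1(\IP)$, and both sides of \eqref{eq:erg} are linear operators on $L^1(\IP)$ of norm at most $\|F\|^2$. The general case follows.

Thus $B(F^\e)\to\gamma^2\|F\|^2$ in probability. By the Dambis-Dubins-Schwarz theorem \cite[Chapter V, \S1]{RY99}, $I(F^\e)=w_\e(B(F^\e))$ for a standard Brownian motion $w_\e$ on an enlarged probability space. By continuity of Brownian paths, $I(F^\e)-w_\e(\gamma^2\|F\|^2)\to0$ in probability.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}.}

The second ingredient is \eqref{eq:idea}. Let
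\[
R(t,x)=U(t,x)-u(t,x)\big(1+Y(t,x)\big),
\]
and note that the law of $R(t,x)$ does not depend on $x$.

\begin{proposition}\label{prop:factor}
As $t\to\infty$, $\ t^{\frac d2-1}\,\E[R(t,0)^2]\to0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main} (assuming Proposition \ref{prop:factor})]
Fix $t>0$ and $x\in\rd$, and evaluate $u,Y,R$ at $(t/\e^2,x/\e)$. By \eqref{eq:h},
\[
\sH_\e(t,x)=-\e^{1-\frac d2}\log\big(1+Y+R/u\big).
\]
The variable $u$ has the law of $\sZ_{t/\e^2}(0,0)$, which converges to $U(0,0)>0$. So $1/u$ is tight as $\e\to0$, and Proposition \ref{prop:factor} gives $\e^{1-d/2}R/u\to0$ in probability. By Lemma \ref{lem:Y} and \eqref{eq:isom}, $\e^{1-d/2}Y=I(G^\e_{t,x})$ is bounded in $L^2(\IP)$. Since $\log(1+a)=a+O(a^2)$ as $a\to0$, we obtain
\begin{equation}\label{eq:lin}
\sH_\e(t,x)+I(G_{t,x}^\e)\longrightarrow0\qquad\text{in probability.}
\end{equation}
Given finitely many points $(t_j,x_j)$ with $t_j>0$ and real numbers $a_j$, put $F=-\sum_ja_jG_{t_j,x_j}$. By \eqref{eq:lin} and Proposition \ref{prop:clt},
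\[
\sum_ja_j\sH_\e(t_j,x_j)\cvlaw\mathcal N(0,\gamma^2\|F\|^2).
\]
By \eqref{eq:GG} and \eqref{eq:cov} this is the law of $\sum_ja_j\sH(t_j,x_j)$, and the Cram\'er-Wold theorem completes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:factor}.}\label{sec:factor}

Fix $p>1$ with $\beta\sqrt p<\beta_{L^2}$, and let $\frac1p+\frac1q=1$. Apply \eqref{eq:UU} with $\beta\sqrt p$ in place of $\beta$. The Cauchy-Schwarz inequality then gives
\begin{equation}\label{eq:Lambda}
\Lambda:=\sup_{x,y}E_{x,y}\big[\ee^{pL_\infty}\big]=E_{0,0}\big[\ee^{pL_\infty}\big]<\infty .
\end{equation}
We write $J_s=\frac{\rmd}{\rmd s}\ee^{L_s}=\beta^2V(W_s-W'_s)\,\ee^{L_s}$.

\subsection{Late collisions.}

Bounds of the following kind are well known, see \cite{V06}. The proof below is the extrapolation argument for semigroups of Coulhon \cite{C90}.

\begin{lemma}\label{lem:decay}
For all $t>0$, $\ E_{0,0}[J_t]\leq Ct^{-d/2}$.
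\end{lemma}

\begin{proof}
Let $Q_tf(x)=E_{x,0}[\ee^{L_t}f(W_t-W'_t)]$ be the Feynman-Kac semigroup of $\Delta+\beta^2V$, and let $v_t=Q_tV$. Then $E_{0,0}[J_t]=\beta^2v_t(0)$. Since $Q_t$ is symmetric, $\int v_t=\int V\,Q_t1\leq\Lambda$. The density of $W_t-W'_t$ is at most $t^{-d/2}$, so H\"older's inequality gives
\[
v_{2t}(x)=Q_tv_t(x)\leq\Lambda^{1/p}\Big(t^{-d/2}\int v_t^{\,q}\Big)^{1/q}\leq\Lambda\,t^{-\frac d{2q}}\,\|v_t\|_\infty^{1/p}.
\]
In terms of $b(t)=t^{d/2}\|v_t\|_\infty$, this reads $b(2t)\leq2^{d/2}\Lambda\,b(t)^{1/p}$. Let $b_*$ be the larger of $\Lambda\|V\|_\infty$ and $(2^{d/2}\Lambda)^q$. Then $b\leq b_*$ on $(0,1]$, and $b(t)\leq b_*$ implies $b(2t)\leq b_*$. Hence $b\leq b_*$ everywhere.
\end{proof}

\subsection{The second moment.}

The Markov property gives $\sZ_{t+T}(t,0)=E_0[\Phi_{t,t}(W)\sZ_T(0,W_t)]$, and the two factors depend on the noise after and before time $0$ respectively. Letting $T\to\infty$ in $L^1(\IP)$ we get $U(t,0)=E_0[\Phi_{t,t}(W)U(0,W_t)]$. Therefore
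\[
R(t,0)=E_0\big[\Phi_{t,t}(W)\,M^t_t(W)\big],\qquad\text{where}\quad M^t_s(W)=Y(t-s,W_s)-Y(t,0),\quad 0\leq s\leq t .
\]
By \eqref{eq:Y}, for almost every realization of the noise, $s\mapsto M^t_s(W)$ is a Brownian martingale started at $0$. A product of two independent martingales is a martingale. So, by Fubini's theorem,
\[
K^t_s=\E\big[M^t_s(W)M^t_s(W')\big],\qquad 0\leq s\leq t,
\]
is a martingale under $E_{0,0}$, with $K^t_0=0$. It has two further properties:
\begin{enumerate}
\item[(i)] $|K^t_s|\leq C(1+t-s)^{1-d/2}$ for all $0\leq s\leq t$ and all paths $W,W'$;
\item[(ii)] $t^{\frac d2-1}K^t_s\to0$ as $t\to\infty$, for fixed $s$, $W$ and $W'$.
\end{enumerate}
To see (i), note that $\E[Y(\tau,x)^2]$ is at most $\mathrm{Var}\,U(0,0)$ by Jensen's inequality, and at most $\gamma^2\|G_{\tau,x}\|^2=C\tau^{1-d/2}$ by Lemma \ref{lem:Y} and \eqref{eq:isom}. To see (ii), use Lemma \ref{lem:Y} with $\e=t^{-1/2}$, then \eqref{eq:isom} and the continuity of $G$:
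\[
t^{\frac d2-1}\,\E\big[M^t_s(W)^2\big]\leq\gamma^2\big\|G_{1-s/t,\,W_s/\sqrt t}-G_{1,0}\big\|^2\longrightarrow0 .
\]
In both cases the claim for $K^t_s$ follows from the Cauchy-Schwarz inequality.

For fixed paths, $\Phi_{t,t}$ is independent of $M^t$. We use \eqref{eq:L}, then $\ee^{L_t}=1+\int_0^tJ_s\dd s$ and the martingale property of $K^t$, and find
\begin{equation}\label{eq:R2}
\E[R(t,0)^2]=E_{0,0}\big[\ee^{L_t}K^t_t\big]=\int_0^tE_{0,0}\big[J_sK^t_s\big]\dd s .
\end{equation}
Multiply by $t^{\frac d2-1}$ and split the integral at $t/2$. The function $t^{\frac d2-1}K^t_s\mathbf 1_{s\leq t/2}$ is bounded by (i) and tends to $0$ pointwise by (ii). Since $\int_0^\infty E_{0,0}[J_s]\dd s\leq\Lambda$, the part $s\leq t/2$ tends to $0$ by dominated convergence. By (i) and Lemma \ref{lem:decay}, the other part is bounded in absolute value by
\begin{equation}\label{eq:late}
Ct^{\frac d2-1}\,t^{-\frac d2}\int_{t/2}^t(1+t-s)^{1-\frac d2}\dd s\leq Ct^{-1/2},
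\end{equation}
because $d\geq3$. This proves Proposition \ref{prop:factor}, and with it Theorem \ref{th:main}. \qed

\begin{rem}
For small $\beta$, which is the setting of \cite{CCM24}, Lemma \ref{lem:decay} can be omitted. If $\beta<\beta_{L^2}/\sqrt d$ we may take $p>d$. A single use of H\"older's inequality gives $E_{0,0}[J_t]\leq Ct^{-d/(2q)}$, and the bound in \eqref{eq:late} becomes $Ct^{d/(2p)-1/2}$, which still tends to $0$.
\end{rem}

\section{Proof of Theorem \ref{th:stat} and Theorem \ref{th:avg}.}\label{sec:avg}

To average a logarithm over space we need to control small values of $U$. We quote \cite[Theorem 1.3]{CCM20}: for $d\geq3$ and $\beta<\beta_{L^2}$ there is $C<\infty$ such that $\IP(\log U(0,0)\leq-a)\leq C\ee^{-a^2/C}$ for all $a>0$. Since $u(t,x)$ is a conditional expectation of $U(t,x)$, Jensen's inequality gives
\begin{equation}\label{eq:neg}
\sup_{t,x}\E\big[u(t,x)^{-4}\big]\leq\E\big[U(0,0)^{-4}\big]<\infty .
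\end{equation}
For $t>0$ put $G_{t,\varphi}=\int\varphi(x)G_{t,x}\dd x\in\bH$, so that
\begin{equation}\label{eq:Gphi}
\|G_{t,\varphi}\|^2=\int_t^\infty\|\rho(\sigma,\cdot)\star\varphi\|_{L^2(\rd)}^2\dd\sigma .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:avg}]
Evaluate $u,U,Y,R$ at $(t/\e^2,x/\e)$. As $u$ and $Y$ are independent, $\e^{1-d/2}(U-u)=\e^{1-d/2}(uY+R)$ stays bounded in $L^2(\IP)$ as $\e\to0$. We have $|\log U-\log u|\leq|U-u|(U^{-1}+u^{-1})$, so $\sH_\e(t,x)$ stays bounded in $L^{4/3}(\IP)$ by \eqref{eq:neg} and H\"older's inequality. Hence \eqref{eq:lin} holds in $L^1(\IP)$. The law of its left side does not depend on $x$, and therefore
\begin{equation}\label{eq:linphi}
\int_\rd\varphi(x)\sH_\e(t,x)\dd x+I(G_{t,\varphi}^\e)\longrightarrow0\qquad\text{in }L^1(\IP).
\end{equation}
Proposition \ref{prop:clt} now gives the limit $\mathcal N(0,\gamma^2\|G_{t,\varphi}\|^2)$, which is the law of $\int\varphi(x)\sH(t,x)\dd x$.
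\end{proof}

For Theorem \ref{th:stat} we show that the flat solution contributes little over a short time. The Gaussian Poincar\'e inequality was applied to averages of the KPZ solution in $d=2$ by Chatterjee and Dunlap \cite{CD20}.

\begin{lemma}\label{lem:var}
For $t>0$ and $\psi\in\mathcal C_c^\infty(\rd)$, $\ \mathrm{Var}\big(\int\psi(x)\log u(t,x)\dd x\big)\leq Ct\,\|\psi\|_{L^2(\rd)}^2$.
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_{t,t}$ and $k_W(s,y)=\beta\phi(W_{t-s}-y)\mathbf 1_{[0,t]}(s)$, so that $\langle k_W,k_{W'}\rangle=L_t$ in $L^2(\R\times\rd)$. Apply the chain rule to $\log(\eta+u)$ and let $\eta\downarrow0$. This shows that $\log u(t,x)$ has Malliavin derivative $\mathrm D\log u(t,x)=E_x[\Phi(W)k_W]/u(t,x)$, whose norm is at most $\beta\sqrt{tV(0)}$. By the Gaussian Poincar\'e inequality $\mathrm{Var}\,X\leq\E\|\mathrm DX\|_{L^2}^2$, the variance in question is at most
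\[
\iint|\psi(x)\psi(y)|\,c(x-y)\dd x\dd y,\qquad c(x-y)=E_{x,y}\bigg[L_t\;\E\Big[\frac{\Phi(W)\Phi(W')}{u(t,x)u(t,y)}\Big]\bigg].
\]
By Young's inequality it suffices to show that $\int c\leq Ct$.

For fixed paths, $\ee^{-L_t}\Phi(W)\Phi(W')$ is the Cameron-Martin density of the shift of $\xi$ by $k_W+k_{W'}$. Since $\phi\geq0$, this shift can only increase $u$. The inner expectation is thus at most $\ee^{L_t}\,\E[u(t,x)^{-1}u(t,y)^{-1}]\leq C\ee^{L_t}$, by \eqref{eq:neg}. Moreover,
\[
(p-1)L_t\ee^{L_t}\leq\ee^{pL_t}-1=p\beta^2\int_0^tV(W_s-W'_s)\,\ee^{p(L_t-L_s)}\dd s .
\]
The Markov property and \eqref{eq:Lambda} now give $c(x)\leq C\int_0^tE_{x,0}[V(W_s-W'_s)]\dd s$, and the integral of the right side over $x$ equals $Ct$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stat}]
Let $S_\e(t)$ be the left side in the statement. Its law does not depend on $t$, so we may study it at any time $\delta>0$. Since $I$ is centered, \eqref{eq:linphi} gives
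\[
S_\e(\delta)=I(G^\e_{\delta,\varphi})+\e^{1-\frac d2}\int_\rd\varphi(x)\big[h_\e(\delta,x)-\E h_\e(\delta,x)\big]\dd x+o(1)\qquad\text{in }L^1(\IP).
\]
By Lemma \ref{lem:var} at time $\delta/\e^2$ with $\psi=\e^{1+d/2}\varphi(\e\,\cdot)$, the middle term has variance at most $C\delta\|\varphi\|^2_{L^2(\rd)}$. Proposition \ref{prop:clt} therefore yields, for every $\lambda\in\R$,
\[
\limsup_{\e\to0}\Big|\E\big[\ee^{\mathrm i\lambda S_\e(t)}\big]-\ee^{-\lambda^2\gamma^2\|G_{\delta,\varphi}\|^2/2}\Big|\leq C|\lambda|\sqrt\delta\,\|\varphi\|_{L^2(\rd)} .
\]
Let $\delta\downarrow0$ and use \eqref{eq:Gphi}. We find that $S_\e(t)$ converges to the centered Gaussian law with variance $\gamma^2\int_0^\infty\|\rho(\sigma,\cdot)\star\varphi\|^2_{L^2(\rd)}\dd\sigma$. This is the law of $\int\varphi(x)\HH(t,x)\dd x$: the initial value $\sH(0,\cdot)$ contributes the integral over $\sigma>t$, and the noise $\xi'$ contributes the integral over $\sigma<t$.
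\end{proof}

\end{document}
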